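\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\begin{center}
{\LARGE Non-local scalar field inflation on steep potentials\\[2mm] in light of Planck, ACT, SPT and BICEP/Keck}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{abstract}
In the non-local model of Sheikhahmadi, Ghorbani and Saaidi, a function $F$ is applied to the kinetic action of the whole space-time. This only rescales the inflaton, and the chaotic and exponential models they studied are now excluded. We apply $F$ to each surface of constant field instead. The action stays covariant, its kinetic part stays shift symmetric, and the sound speed is exactly one, but the kinetic coefficient now evolves with the total shift charge of the universe. For an explicit family of functions $F$, with parameters $\beta>0$ and $1<\gamma\le2$, we show that a small, flat, compact universe inflates on any smooth steep potential, wherever the field starts, and that inflation ends by itself. The background is controlled by explicit inequalities, without a slow roll approximation. At leading order $n_s=1-\gamma/N$ and $r=8(V'/V)^2/(\beta N^\gamma)$. These are the predictions of pole inflation, although the action has no pole in field space. With $\gamma=3/2$ and $N=55$, one kinetic action gives $n_s\simeq0.973$ and an allowed $r$ for every power law $|\phi|^n$ with $n\ge2$ and for a pure exponential. The exponential case is solved exactly.
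\end{abstract}

\section{Introduction}
Measurements of the Cosmic Microwave Background (CMB) now leave little room for the simplest inflationary potentials. The Planck, ACT, SPT and BICEP/Keck data, without and with the DESI baryon acoustic oscillations, give \cite{data}
\begin{equation}\label{data}
\begin{aligned}
n_s&=0.9682\pm0.0032, & r&<0.034 &&\text{(CMB)},\\
n_s&=0.9728\pm0.0029, & r&<0.035 &&\text{(CMB+DESI)},
\end{aligned}
\end{equation}
where the limits on $r$ are at $95\%$ confidence. A canonical field with a quadratic, quartic or exponential potential is ruled out.

One can try to keep these potentials by changing the kinetic term. A first approach preserves its shift symmetry. Non-canonical Lagrangians $P(X)-V(\phi)$ lower $r$ through a small sound speed $c_s$ \cite{GM,UST}. A recent analysis of $P\propto X^\alpha$, however, finds power laws to be viable only for $n\lesssim1.3$ \cite{YWH}. A recent revival of power law inflation deforms the potential to obtain an exit, and its non-canonical version needs $c_s<0.19$ \cite{DGU}. Derivative couplings to curvature \cite{GK} and infinite derivative operators \cite{Lidsey} can also slow the field down. In all these models the tilt depends on the potential.

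A second approach gives up the shift symmetry. In pole inflation, which includes the $\alpha$-attractors, the tilt is independent of the potential \cite{GKLR,BGRW,Terada,KL}. The price is a singular point in field space, near which the field must lie. One can also design a separate kinetic function for each potential \cite{YZ}.

Sheikhahmadi, Ghorbani and Saaidi \cite{SGS} proposed a non-local alternative. They replaced the kinetic action $K$ by $F(K)$ and compared chaotic and exponential inflation with the data of 2013. The coefficient $\tilde F=F'(K)$ is constant on each solution, and we show below that their examples fail the constraints (\ref{data}) for every $F$.

In this work we write $K$ as an integral over the surfaces of constant $\phi$ and move $F$ inside that integral. The result has the advantages of both approaches. The kinetic term is shift symmetric and does not refer to $V$, the sound speed is one, and the leading tilt depends neither on the steep potential nor on the starting point. We know of no earlier single field model with these properties together.

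Several ingredients have precedents. Couplings fixed by global integrals occur in vacuum energy sequestering \cite{KP}, and couplings that evolve with a global clock in \cite{Magueijo}. Generalized unimodular inflation has an equation of state that depends on the volume \cite{BK}. Polymer cosmology uses a Hamiltonian that is not quadratic in the field momentum \cite{HHS}. The behaviour $\varepsilon\propto N^{-\gamma}$ is a known parametrization \cite{Mukhanov,Roest}. Our contribution is the action, and the proof that it produces this behaviour on arbitrary steep potentials.

Sec.~2 introduces the action, establishes the attractor and the exit, and derives the spectra. Sec.~3 treats chaotic and exponential inflation and compares them with observations. Sec.~4 collects the results and their limitations.

\section{Non-local action and general framework}
We set $8\pi G=1$ and $X=-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. Let the gradient of $\phi$ be timelike and its level surfaces compact. The kinetic action decomposes as
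\begin{equation}\label{K}
K=\int d^4x\sqrt{-g}\,X=\int d\varphi\,\mathcal K(\varphi),\qquad
\mathcal K(\varphi)=\int d^4x\sqrt{-g}\,X\,\delta(\phi-\varphi).
\end{equation}
The kinetic term of \cite{SGS} is $F(\int\mathcal K\,d\varphi)$. We consider instead
\begin{equation}\label{action}
S=\int d\varphi\,F\big(\mathcal K(\varphi)\big)+\int d^4x\sqrt{-g}\,\Big(\frac R2-V(\phi)\Big).
\end{equation}
The first term is invariant under diffeomorphisms and under constant shifts of $\phi$.

Put $Z(\varphi)=F'(\mathcal K(\varphi))$. The variation of the first term is $\int Z\,\delta\mathcal K\,d\varphi$, which is the variation of $\int\sqrt{-g}\,Z(\phi)X$ with the function $Z$ held fixed. Hence
\begin{align}
G_{\mu\nu}&=Z\,\partial_\mu\phi\,\partial_\nu\phi+g_{\mu\nu}(ZX-V),\label{einstein}\\
0&=\nabla_\mu(Z\nabla^\mu\phi)+Z_{,\phi}X-V'.\label{kg}
\end{align}
Multiplying Eq.~(\ref{kg}) by a test function of $\phi$ and integrating over space-time gives $2Z\mathcal K_{,\varphi}+\mathcal KZ_{,\varphi}=-V'\int\sqrt{-g}\,\delta(\phi-\varphi)$. The left side is the derivative of the shift charge $p=F+\mathcal KF'$, so
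\begin{equation}\label{charge}
p(\varphi)=p(\phi_i)-\int_{\phi_i<\phi<\varphi}d^4x\sqrt{-g}\,V'(\phi).
\end{equation}
No homogeneity was used. The charge measures the elapsed four-volume, weighted by the slope of the potential. It is determined by the past, whereas $\tilde F$ in \cite{SGS} also depends on the future.

It is convenient to specify $F$ by giving $Z$ as a function of $p$. For constants $p_0>0$, $\beta>0$ and $1<\gamma\le2$, define
\begin{equation}\label{Z}
\ell=\frac13\ln\frac{p_0}{p},\qquad
Z=\begin{cases}1+\beta\ell^\gamma,&\ell\ge0,\\ 1,&\ell\le0,\end{cases}\qquad
Q(p)=\int_0^p\frac{dp'}{\sqrt{Z(p')}},
\end{equation}
and set
\begin{equation}\label{F}
\mathcal K=\frac{Q}{2\sqrt Z},\qquad F=p-\frac12Q\sqrt Z .
\end{equation}
Since $\mathcal K$ increases strictly from $0$ to $\infty$ with $p$, this defines $F(\mathcal K)$. Differentiation confirms that $F'=Z$ and $F+\mathcal KF'=p$, and shows that $F$ is $C^2$.

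For small $\mathcal K$ one has $F\sim\beta\mathcal K(\frac13\ln\mathcal K^{-1})^\gamma$, so the non-locality is logarithmic. For $p\ge p_0$ one has $F=\mathcal K+\text{const}$, which is the canonical action up to a boundary term. As part of the definition of the model, the canonical action is used after the first surface with $p=p_0$. Later oscillations, during which $\phi$ is not a time coordinate, are then standard.

\subsection{Slow roll parameters}
Take a flat FLRW universe whose space is a torus of volume $v\propto a^3$, with $H>0$ and $\dot\phi>0$. Then $\mathcal K=v\dot\phi/2$ and $Q=v\sqrt Z\dot\phi$. With $\lambda=-V'/V$, Eqs.~(\ref{einstein}) and (\ref{charge}) become
\begin{equation}\label{friedmann}
3H^2=\frac{Q^2}{2v^2}+V,\qquad \dot H=-\frac{Q^2}{2v^2},\qquad \dot p=\lambda vV .
\end{equation}
The kinetic energy $Q^2/2v$ is positive and convex in $p$, so the homogeneous mode is not a ghost. The quantity $B=vH$ obeys $\dot B=vV$. For $\varepsilon=-\dot H/H^2$ we find
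\begin{equation}\label{eps}
\varepsilon=\frac{Q^2}{2B^2},\qquad V=(3-\varepsilon)H^2,\qquad \frac{d\ln B}{d\ln a}=3-\varepsilon .
\end{equation}
Where $\lambda>0$ the charge can serve as time, and
\begin{equation}\label{system}
\frac{dB}{dp}=\frac1\lambda,\qquad \frac{d\ln V}{dp}=-\frac{Q}{\sqrt Z\,(3-\varepsilon)B^2}.
\end{equation}

Two functions of $\ell$ depend on $F$ alone:
\begin{equation}\label{u}
u=\frac Qp=\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{Z(\ell+s/3)}}\le\frac1{\sqrt Z},\qquad
\sigma=-2\frac{d\ln u}{d\ell}.
\end{equation}
They satisfy $d\ln Q/d\ln p=1+\sigma/6=1/(u\sqrt Z)$.

For $\ell>0$ let $h=d\ln Z/d\ell=(\gamma/\ell)(1-1/Z)$. Then $\sigma=\langle h(\ell+s/3)\rangle$, where the average is weighted by the integrand in (\ref{u}). This weight is $e^{-s}$ times a decreasing function, so $\langle s\rangle\le1$. Jensen's inequality gives the lower bound in
\begin{equation}\label{sigma}
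\Big(1-\frac1Z\Big)\frac{\gamma}{\ell+1/3}\le\sigma\le\frac\gamma\ell ,
\end{equation}
and the upper bound is immediate.

Finally define $\xi=\lambda B/p$, so that $d\ln p/d\ln a=(3-\varepsilon)\xi$. The first two slow roll parameters are then exactly
\begin{equation}\label{flow}
\varepsilon=\frac{\lambda^2}{2Z\xi^2(1+\sigma/6)^2},\qquad
\varepsilon_2\equiv\frac{d\ln\varepsilon}{d\ln a}=(3-\varepsilon)\Big[\frac{\xi\sigma}{3}+2(\xi-1)\Big].
\end{equation}
We shall show that $\xi$ is driven close to one and that $\ell$ counts the remaining e-folds.

\subsection{The role of the potential}
We first identify the obstacle faced by earlier models. For a Lagrangian $P(X)-V$ in slow roll, one has \cite{GM}
\[
P_{,X}\sqrt{2X}=\frac{|V'|}{\sqrt{3V}},\qquad
\frac1{c_s^2}=1+\frac{2XP_{,XX}}{P_{,X}},\qquad
\mathcal P_s\propto\frac{V^2}{c_sXP_{,X}},\qquad r=16c_s\varepsilon .
\]
With $\Gamma=VV''/V'^2$, the first two relations give $d\ln X=2c_s^2(\Gamma-\frac12)\,d\ln V$. Using $d\ln V/d\ln k=-2\varepsilon$, we obtain
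\[
1-n_s=2\varepsilon\Big[2-\Big(\Gamma-\frac12\Big)\big(1+(Xc_s^2)_{,X}\big)\Big].
\]
Power laws with $n\ge2$, exponentials and inverse power laws all have $\Gamma\ge\frac12$. Suppose also that $(Xc_s^2)_{,X}\ge-1$, as is true for any constant sound speed. Then, at leading order,
\begin{equation}\label{barrier}
r\ge4c_s(1-n_s).
\end{equation}
For $n_s\le0.9786$, the larger $2\sigma$ limit in (\ref{data}), the bound on $r$ forces $c_s<0.41$.

In the model of \cite{SGS}, a perturbation with non-zero wave number does not change $K$ at first order. That model therefore has $P=\tilde FX$ and $c_s=1$, and (\ref{barrier}) gives $r>0.085$ for every $F$. Its example $n=3/2$ has $r=\frac{24}{7}(1-n_s)>0.07$ and is excluded too.

We now state the assumptions under which the action (\ref{action}) escapes this bound. Let the field start at $\phi_i$, and let $J_1$ be the interval to its right over which $V$ falls by the factor $e^{1/3}$. Put
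\[
\lambda_+=\max_{J_1}\lambda,\qquad \kappa=\max\Big\{1,\ \max_{J_1}\frac{|\lambda'|}{\lambda^2}\Big\}.
\]
Let $\ell_c$ be the smallest non-negative number for which
\begin{equation}\label{delta}
\delta\equiv\lambda_+^2\int_{\ell_c}^\infty\frac{d\ell}{Z}\le\frac1{40\kappa}.
\end{equation}
Since $Z>\beta\ell^\gamma$, it satisfies
\begin{equation}\label{lc}
\ell_c\le\Big[\frac{40\kappa\lambda_+^2}{(\gamma-1)\beta}\Big]^{1/(\gamma-1)} .
\end{equation}
Define also
\begin{equation}\label{Delta}
\Delta=\frac12\ln\Big[(2+\sqrt2)\big(1+\lambda_+(e^{3\ell_c}-1)\big)\Big],\qquad D=\Delta+\frac18 .
\end{equation}
These constants are finite for every $\beta$. For large $\beta$ one has $\ell_c=0$ and $D<3/4$. Our two assumptions are the following.
\begin{itemize}
\item[(A)] \emph{The potential is steep.} It is positive and $C^2$, with $\lambda\ge2$, on an interval $J$ that starts at $\phi_i$ and over which $V$ falls by the factor $e^{2\Delta+1}$.
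\item[(B)] \emph{The universe starts small.} With $p_1=\max\{p_i,\lambda_+B_i\}$, one has $\ell_1\equiv\ell(p_1)\ge\ell_c+5$. The initial kinetic energy is less than half the potential energy, that is, $\varepsilon_i<1$.
\end{itemize}
Subscripts $c$ and $0$ will denote values at $\ell=\ell_c$ and $\ell=0$. The monotonicity of $Z$, and the Cauchy--Schwarz inequality applied to (\ref{u}), give for $\ell>\ell_c$
\begin{equation}\label{small}
\frac{\lambda_+^2}{Z}\le\frac{\delta}{\ell-\ell_c},\qquad
u^2\le3\int_\ell^\infty\frac{d\ell'}{Z}\le\frac{3\delta}{\lambda_+^2}.
\end{equation}

\subsection{Inflation and the attractor}
We first show that inflation lasts until $p=p_c$. Follow the solution for $p\le p_c$ as long as $\varepsilon<1$ and $\phi\in J_1$. There Eq.~(\ref{system}) gives
\begin{equation}\label{Blow}
B\ge B_i+\frac{p-p_i}{\lambda_+},\qquad \Big|\frac{d\ln V}{dp}\Big|\le\frac{Q}{2\sqrt Z\,B^2}.
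\end{equation}

For $p\le2p_i$ we have $\ell>\ell_c+4.7$. Since $Q\le Q_i+(p-p_i)/\sqrt Z$, it follows that
\[
\frac QB\le\max\Big\{\frac{Q_i}{B_i},\frac{\lambda_+}{\sqrt Z}\Big\},\qquad \varepsilon\le\max\{\varepsilon_i,\delta\}.
\]
Also $d\ln Q/d\ln p<1.1$, so $Q\le3Q_i$. Using $\int dp/B^2\le\lambda_+/B_i$ and $Q_i<\sqrt2B_i$, the fall of $\ln V$ in this stage is at most $3\lambda_+/\sqrt{2Z(2p_i)}$. By (\ref{small}) this is less than $\sqrt\delta$.

For $p\ge2p_i$ we have $B\ge p/(2\lambda_+)$, and therefore
\begin{equation}\label{rate}
\varepsilon\le2\lambda_+^2u^2\le6\delta,\qquad \Big|\frac{d\ln V}{d\ln p}\Big|\le\frac{2\lambda_+^2}{Z}.
\end{equation}
Adding the two stages, and using $\delta\le1/40$, we get
\begin{equation}\label{fall}
\ln\frac{V_i}{V}\le\frac{3\lambda_+}{\sqrt{2Z(2p_i)}}+6\lambda_+^2\int_\ell^\infty\frac{d\ell'}{Z}\le\sqrt\delta+6\delta<0.31 .
\end{equation}
Thus $\varepsilon$ stays bounded away from one, and $\phi$ stays away from the far end of $J_1$. The solution therefore reaches $p_c$ while inflating. Because $H$ decreases, the number of e-folds up to that moment obeys
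\begin{equation}\label{total}
\ln\frac{a_c}{a_i}\ge\frac13\ln\frac{B_c}{B_i}\ge\ell_1-\ell_c-\frac13\ln2 .
\end{equation}

To measure the approach to the attractor, introduce
\begin{equation}\label{eta}
\eta=\frac{4\kappa\lambda_+^2}{Z}+\lambda_+e^{-3(\ell_1-\ell)} .
\end{equation}
We call the instants with $\ell\ge\ell_c+5$ and $\eta\le1/10$ the \emph{attractor stage}. They satisfy $p\ge20p_1$. Integrating the first equation in (\ref{system}) gives
\begin{equation}\label{xiint}
\xi-1=\frac{\lambda B_i-p_i}{p}+\frac1p\int_{p_i}^p\Big(\frac{\lambda(p)}{\lambda(p')}-1\Big)dp' .
\end{equation}
The first term is at most $p_1/p$ in modulus. Since $2\le\lambda\le\lambda_+$, the range $p'\le2p_i$ contributes at most $(\lambda_+/2-1)p_1/p$.

On the remaining range, $|d\ln\lambda|\le\kappa|d\ln V|$ and (\ref{rate}) imply
\[
\Big|\ln\frac{\lambda(p)}{\lambda(p')}\Big|\le b\ln\frac p{p'},\qquad b=\frac{2\kappa\lambda_+^2}{Z(p)}\le\frac1{20}.
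\]
This range contributes at most $\int_0^1(x^{-b}-1)\,dx=b/(1-b)\le2b$. Hence, throughout the attractor stage,
\begin{equation}\label{attractor}
|\xi-1|\le\eta .
\end{equation}
The initial velocity is forgotten as $1/p$, that is, roughly as $a^{-3}$.

\subsection{Evolution of the first slow roll parameter and the end of inflation}
Now follow the solution beyond $p_c$, as long as $\varepsilon<1$ and $\phi\in J$. Up to $p_0$, the inequalities $dB/dp\le1/2$ and $p_c\le2\lambda_+B_c$ give
\[
B\le B_c\big[1+\lambda_+(e^{3\ell_c}-1)\big].
\]
After $p_0$ we have $dQ/dB=\lambda\ge2$, so $Q\ge2(B-B_0)$. The condition $\varepsilon<1$ then requires $B<(2+\sqrt2)B_0$.

In both cases $B<e^{2\Delta}B_c$. Since $d\ln B/d\ln a>2$, fewer than $\Delta$ e-folds have passed since $p_c$. By (\ref{eps}), $\ln(V_c/V)\le2\Delta+\ln\frac32$. Together with (\ref{fall}), this keeps the field strictly inside $J$. Therefore $\varepsilon$ reaches one, and inflation ends, at most $\Delta$ e-folds after $p_c$. The same argument shows that a canonical field on such a potential inflates for less than $0.62$ e-folds.

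Let $N$ be the number of e-folds between an instant of the attractor stage and the end of inflation. With $y=B/p$,
\[
\ln\frac{a_c}{a}=\ell-\ell_c+\frac13\ln\frac{y_c}{y}+\frac13\ln\frac{H}{H_c}.
\]
By (\ref{system}), $y_c$ is a weighted mean of $y=\xi/\lambda$ and of the values of $1/\lambda$ on $[p,p_c]$. On this interval $\ln V$ falls by at most $6\delta$. Consequently
\begin{equation}\label{y}
\Big|\ln\frac{y_c}{y}\Big|\le|\ln\xi|+6\kappa\delta<0.26,\qquad
0\le\ln\frac H{H_c}\le3\delta-\frac12\ln(1-2\delta)<0.11 .
\end{equation}
It follows that $-\ell_c-0.09\le N-\ell\le D$. Since $\Delta\ge0.61+\frac32\ell_c$, both $\ell$ and $\ell+1/3$ lie within $D$ of $N$. Eq.~(\ref{sigma}) then yields
\[
\Big|\sigma-\frac\gamma N\Big|\le\frac{\gamma D}{N\ell}+\frac{\gamma}{\ell Z}.
\]
Eqs.~(\ref{flow}) and (\ref{attractor}) give $\varepsilon\le\eta/6$ and $|\varepsilon_2-\sigma|\le\varepsilon\sigma/3+(6+\sigma)\eta$. Moreover $\sigma\le\gamma/\ell\le0.4$ and $1/Z\le\eta/16$.

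This proves our main result. \emph{Under assumptions (A) and (B), inflation lasts at least as long as stated in (\ref{total}) and then ends. At every instant of the attractor stage,}
\begin{equation}\label{main}
|N-\ell|\le D,\qquad \varepsilon\le\frac\eta6,\qquad
\Big|\varepsilon_2-\frac\gamma N\Big|\le\frac{\gamma D}{N\ell}+7\eta .
\end{equation}
No slow roll approximation has been made. Once the transient in (\ref{eta}) has died out, the error in $\varepsilon_2$ is $O(N^{-\gamma})$. Since $\gamma>1$, this is subleading for every $\beta$ and every steep potential.

The next slow roll parameter is small as well. Differentiating the definitions gives
\[
\frac{d\xi}{d\ln a}=(3-\varepsilon)\xi(1-\xi)+\xi\frac{d\ln\lambda}{d\ln a},\qquad
\frac{d\sigma}{d\ell}=\Big\langle\frac{dh}{d\ell}\Big\rangle-\frac12\big(\langle h^2\rangle-\langle h\rangle^2\big).
\]
The first expression is $O(\eta)$, by (\ref{rate}) and (\ref{attractor}). The second is $-\gamma/\ell^2+O(\ell^{-3}+Z^{-1})$. From (\ref{flow}) we obtain
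\begin{equation}\label{third}
\frac{d\varepsilon_2}{d\ln a}=\frac{\gamma}{\ell^2}+O(\ell^{-3}+\eta).
\end{equation}

\subsection{Scalar and tensor power spectra}
Fix a background, with functions $\bar{\mathcal K}(\varphi)$ and $\bar Z(\varphi)$. Let $S_{\rm loc}$ be the local action with Lagrangian $R/2+\bar Z(\phi)X-V$. For $\delta\mathcal K=\mathcal K-\bar{\mathcal K}$,
\begin{equation}\label{diff}
S-S_{\rm loc}=\int d\varphi\,\big[F(\mathcal K)-F'(\bar{\mathcal K})\mathcal K\big]=\text{const}+O(\delta\mathcal K^2).
\end{equation}
In the gauge $\delta\phi=0$ one has $\mathcal K=\frac12\dot\phi\int d^3x\sqrt{{}^{(3)}g}/\mathcal N$, where $\mathcal N$ is the lapse. Modes with non-zero wave number integrate to zero at first order. They enter $\delta\mathcal K$ quadratically, and so enter (\ref{diff}) only at fourth order.

The quadratic and cubic actions of these modes are therefore those of $S_{\rm loc}$, which is canonical in the field $\int\sqrt{\bar Z}\,d\phi$. The scalar mode has a positive kinetic term, and $c_s=1$ exactly. The tree level bispectrum is the slow roll suppressed one of \cite{Maldacena}.

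Eqs.~(\ref{main}) and (\ref{third}) allow us to use the standard slow roll spectra in the Bunch--Davies state \cite{SL}. At $k=aH$,
\begin{equation}\label{spectra}
\mathcal P_s=\frac{H^2}{8\pi^2\varepsilon},\qquad \mathcal P_T=\frac{2H^2}{\pi^2},\qquad n_s-1=-2\varepsilon-\varepsilon_2,\qquad n_T=-2\varepsilon .
\end{equation}
The amplitudes have relative corrections of order $\varepsilon$ and $\varepsilon_2$. The indices have corrections of order $\varepsilon^2$, $\varepsilon\varepsilon_2$ and $d\varepsilon_2/d\ln a$.

The modes stay frozen after horizon exit. Indeed $\varepsilon=u^2/2y^2$, where $u$ grows with time and $y$ obeys (\ref{y}) until the last $\Delta$ e-folds. This excludes a prolonged ultra slow roll phase. Writing $\lambda_*$ for the slope at horizon exit, we find for $N\gg D$
\begin{equation}\label{pred}
n_s=1-\frac\gamma N+O\Big(\frac D{N^2}+\eta\Big),\qquad
r=\frac{8\lambda_*^2}{\beta N^\gamma}\Big[1+O\Big(\frac DN+\eta\Big)\Big],
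\end{equation}
together with $n_T\simeq-r/8$. The ratio $r/(1-n_s)$ can be made arbitrarily small at $c_s=1$, in contrast with (\ref{barrier}).

The link with pole inflation can now be seen. For nearly constant $\lambda$, the attractor has $d\phi/d\ell\simeq-\lambda/(\beta\ell^\gamma)$, so
\begin{equation}\label{pole}
\bar Z\propto(\phi-\phi_\infty)^{-\gamma/(\gamma-1)} .
\end{equation}
The perturbations see a pole of order two for $\gamma=2$ and of order three for $\gamma=3/2$. Its position $\phi_\infty$ is an integration constant, set by the starting point of the field.

\section{Inflation with typical potentials}
We take $\gamma=3/2$ in the examples. The table entries are evaluations of the leading order formulas.

\subsection{Chaotic inflation}
Consider
\begin{equation}
V=V_0|\phi|^n,\qquad n\ge2,
\end{equation}
with the field rolling from negative values. Here $\lambda=n/|\phi|$, $\kappa=1$ and $\lambda_+=e^{1/(3n)}n/|\phi_i|$. Assumption (A) holds for every $0<|\phi_i|\le n/2$. When the fall (\ref{fall}) before horizon exit is small, Eq.~(\ref{pred}) becomes
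\begin{equation}\label{chaotic}
n_s\simeq1-\frac\gamma N,\qquad r\simeq\frac{8n^2}{\beta\phi_i^2N^\gamma}.
\end{equation}
These replace $n_s=1-2(n+2)/(4N+n)$ and $r=16n/(4N+n)$, the results of \cite{SGS} at $c_s=1$.

For a definite case take $\beta=10^4$, $n/4\le|\phi_i|\le n/2$ and $\ell_1\ge70$. Eqs.~(\ref{lc}) and (\ref{Delta}) give, uniformly in $n\ge2$,
\[
\lambda_+^2<22.34,\qquad \ell_c<0.032,\qquad D<1 .
\]
For $50\le N\le60$ we then have $\eta<3\times10^{-5}$, and (\ref{main}) gives $|\varepsilon_2-3/(2N)|<10^{-3}$. By (\ref{fall}), $\lambda_*^2$ agrees with $n^2/\phi_i^2$ to one per cent.

In this case the canonical regime is reached before inflation ends. For $p_c\le p\le p_0$,
\[
\varepsilon\le\frac{Q_0^2}{2B_c^2}\le2\lambda_+^2u_0^2e^{6\ell_c}<0.9,
\]
where we used $u_0^2\le3\int_0^\infty d\ell/Z<0.016$. The subsequent oscillations are those of an ordinary scalar field.

Table~\ref{t1} shows the predictions. All three values of $n_s$ are within about one standard deviation of the CMB+DESI result. For $N=50$ the same is true of the CMB result.

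\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline\hline
$N$ & $50$ & $55$ & $60$ & Observed\\
\hline
$n_s$, any $n\ge2$ & $0.970$ & $0.973$ & $0.975$ & $0.9728\pm0.0029$\\
$r$, $|\phi_i|=n/2$ & $9.1\times10^{-6}$ & $7.8\times10^{-6}$ & $6.9\times10^{-6}$ & $<0.035$\\
$r$, $|\phi_i|=n/4$ & $3.6\times10^{-5}$ & $3.1\times10^{-5}$ & $2.8\times10^{-5}$ & $<0.035$\\
\hline
$(n_s,r)$ of \cite{SGS}, $n=2$ & $(0.960,0.16)$ & $(0.964,0.14)$ & $(0.967,0.13)$ & \\
$(n_s,r)$ of \cite{SGS}, $n=4$ & $(0.941,0.31)$ & $(0.946,0.29)$ & $(0.951,0.26)$ & \\
\hline\hline
\end{tabular}
\caption{\small Chaotic inflation with $\gamma=3/2$ and $\beta=10^4$. The accuracy is about $10^{-3}$ in $n_s$ and several per cent in $r$. The observed values are the CMB+DESI results of \cite{data}.}\label{t1}
\end{table}

The amplitude $\mathcal P_s\simeq2.1\times10^{-9}$ fixes $V_*=\frac32\pi^2r\,\mathcal P_s$, which gives $H^2\sim10^{-13}$. The constant $p_0$ does not enter (\ref{pred}) and only has to be large. For example, let $\frac13\ln p_0=100$ and let the torus start with one Hubble volume, $B_i=H_i^{-2}$. Then $\ell_1>80$, and the torus is far larger than the horizon when the observed modes exit.

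\subsection{The exponential potential}
For
\begin{equation}
V=V_0e^{-\lambda\phi},\qquad \lambda=\sqrt{2/q},
\end{equation}
the attractor of \cite{SGS} has constant $\varepsilon=1/(q\tilde F)$. Inflation never ends there, and $r\simeq8(1-n_s)$.

In the present model, Sec.~2 applies to every $\lambda\ge2$, with $\kappa=1$. In particular, for $\beta=10^4$ the first three rows of Table~\ref{t1} also describe the exponentials with $\lambda=2$ and $\lambda=4$.

We can say more, because Eq.~(\ref{system}) integrates exactly:
\begin{equation}
p-\lambda B=C,\qquad \xi=1-\frac Cp .
\end{equation}
The attractor is $C=0$. On it, for every $\beta$,
\begin{equation}\label{exact}
\varepsilon=\frac{\lambda^2u^2}{2},\qquad \varepsilon_2=\Big(1-\frac\varepsilon3\Big)\sigma,\qquad
N=\int_{\ell_e}^{\ell}\frac{d\ell'}{1-\lambda^2u^2/6}.
\end{equation}
The potential follows from (\ref{system}) by a quadrature, and then $H^2=V/(3-\varepsilon)$ and $v=p/(\lambda H)$. The function $u$ increases strictly from $0$ to $1$ with $p$. For every $\lambda>\sqrt2$, inflation therefore ends at the unique point $\ell_e$ where $u=\sqrt2/\lambda$, and it never resumes.

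We have $u\le Z^{-1/2}$ everywhere, and $u\ge1-e^{3\ell}$ for $\ell\le0$. These inequalities bound $\ell_e$ from above and below. The integrand in (\ref{exact}) lies between $1$ and $1+\varepsilon/2$. Hence, for $\ell>\max\{0,\ell_e\}$,
\begin{equation}\label{Nexp}
-\Big(\frac{\lambda^2}{2\beta}\Big)^{1/\gamma}\le N-\ell\le\frac{\lambda^2}{4}\int_0^\infty\frac{d\ell'}{Z}+\frac12\ln\frac{\lambda}{\lambda-\sqrt2}.
\end{equation}
Eqs.~(\ref{sigma}), (\ref{spectra}) and (\ref{exact}) now give
\begin{equation}
r\simeq\frac{16}{q\beta N^\gamma},\qquad n_s\simeq1-\frac\gamma N-\frac r8 .
\end{equation}
Here neither quantity depends on $\phi_i$.

The exact solution gives accurate results for moderate $\beta$ as well. For $\lambda=2$ and $\beta=10$, Eq.~(\ref{Nexp}) reads $-0.35<N-\ell<1.14$. Table~\ref{t2} lists this case. Its tensor signal is allowed today and exceeds the sensitivity of about $10^{-3}$ planned for the next experiments \cite{data}.

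\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$N$ & $50$ & $55$ & $60$ & Observed\\
\hline
$n_s$ & $0.969$ & $0.972$ & $0.974$ & $0.9728\pm0.0029$\\
$-n_T$ & $0.0011$ & $0.0010$ & $0.0009$ & $-$\\
$r$ & $0.0091$ & $0.0078$ & $0.0069$ & $<0.035$\\
\hline\hline
\end{tabular}
\caption{\small The exponential potential with $q=1/2$, $\gamma=3/2$ and $\beta=10$. The accuracy and the observed values are as in Table~\ref{t1}.}\label{t2}
\end{table}

\section{Conclusion}
A function of the total kinetic action only rescales the inflaton. Applying the function to each surface of constant field makes the kinetic coefficient depend on the shift charge, which grows with the volume of the universe. The field is held almost at rest while the universe is small and is released when it becomes large.

For every potential and initial state satisfying (A) and (B), we have proved that inflation takes place, approaches an attractor and ends, with the bounds (\ref{main}). The spectra (\ref{pred}) evade the inequality (\ref{barrier}), which restricts both the model of \cite{SGS} and the non-canonical models of \cite{UST,YWH}. The quadratic, quartic and all higher power laws then agree with current constraints on $n_s$ and $r$ at unit sound speed. So does the steep exponential, which acquires an exit without being deformed. Unlike pole inflation, the mechanism needs no distinguished point in field space.

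These results have limits. The function $F$ is postulated, as in \cite{SGS}, and the data select $\gamma$. We offer no ultraviolet completion and have not considered loops or reheating. Space must be compact, and the background analysis assumes flat homogeneous initial data. The scalar amplitude depends on $V(\phi_i)$ and has to be normalized to observations. If the field starts on a flat part of the potential, ordinary slow roll follows the non-local phase and (\ref{pred}) need not hold. Finally, the power spectra and tree level bispectra of a given solution equal those of a local model with the pole (\ref{pole}), so these observables alone cannot distinguish the two.

\end{document}
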